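\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[A Converse to Formality]{A Converse to Kontsevich Formality for Symmetric Algebras and Calabi--Yau Orders}
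\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when Kontsevich's formality theorem holds in two large classes of noncommutative algebras. For a positively graded symmetric algebra with finitely generated cohomology, the differential graded Lie algebra of Hochschild cochains is formal if and only if the algebra is semisimple. For a positively graded prime Calabi--Yau algebra finite over its center, it is formal if and only if the algebra is a matrix algebra over a polynomial ring. The first statement contains Wong's conjecture on exterior algebras of odd dimensional spaces. Without a grading, we obtain obstructions for the cup product, and for the bracket after adjoining one variable. The proofs rest on a Gorenstein duality for Hochschild cochains, under which embedded primes of Hochschild cohomology obstruct formality. We also classify the formal quantum exterior algebras at roots of unity with involutive Nakayama automorphism.
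\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The deformations of an associative algebra $A$ are controlled by the differential graded Lie algebra $C^*(A)(1)$ of Hochschild cochains. Call $A$ \emph{Lie formal} if this Lie algebra is $L_\infty$ quasi-isomorphic to its cohomology. Call $A$ \emph{cup formal} if $C^*(A)$ is formal as a differential graded associative algebra. Kontsevich \cite{Kon} proved that polynomial rings are Lie formal, and the same holds for all smooth commutative algebras in characteristic zero \cite{DTT}.

For noncommutative algebras, the question has been studied one family at a time. Enveloping algebras of nonabelian reductive Lie algebras and free algebras on at least two generators are not Lie formal \cite{BEGM}. Skew-gentle algebras of type $A_n$ are Lie formal \cite{LLM}. Wong \cite{Wong} showed that the ungraded exterior algebra $\bigwedge V$ is Lie formal when $\dim V$ is even. He conjectured that it is not when $\dim V$ is odd, and he settled the case $\dim V=1$. On the geometric side, Negron and Schedler \cite{NS} used Serre duality to show that the sheaf-theoretic form of cup formality fails for projective Calabi--Yau quotient orbifolds. They raised the corresponding question for the bracket.

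Our aim is to find an obstruction that can be read off from the cohomology ring, with no computation of higher brackets. The parity in Wong's conjecture suggests where to look: for $V\neq 0$, the Frobenius algebra $\bigwedge V$ is symmetric exactly when $\dim V$ is odd. Here a \emph{symmetric algebra} is a finite dimensional algebra isomorphic to its dual as a bimodule. Such an algebra satisfies \emph{(Fg)} if $HH^*(A)$ is finitely generated and $\Ext^*_A(A/J,A/J)$ is a finite module over it, $J$ being the radical \cite{EHSST}. A grading $A=\bigoplus_{i\geq 0}A_i$ is \emph{positive} if $A_0$ is finite dimensional and semisimple. We work over $\C$.

\begin{customthm}{A}
Let $A$ be a symmetric algebra that satisfies \emph{(Fg)} and is not semisimple.
\begin{enumerate}
\item If $A$ admits a positive grading, then $A$ is not Lie formal.
\item In all cases, $A$ is not cup formal and $A[t]$ is not Lie formal.
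\end{enumerate}
\end{customthm}

Part (1) applies to every symmetric quantum complete intersection at roots of unity \cite{BO}, and so it proves Wong's conjecture. It also applies to the zigzag algebras of Dynkin and Euclidean trees \cite{ES}. Part (2) applies, for instance, to all nonsemisimple Hecke algebras of symmetric groups \cite{LinHecke}.

There is a parallel result for algebras of finite global dimension. By a \emph{Calabi--Yau order} we mean a prime Calabi--Yau algebra that is a finite module over its center, the center being a finitely generated normal domain.

\begin{customthm}{B}
Let $A$ be a Calabi--Yau order.
\begin{enumerate}
\item If $A$ admits a positive grading, then $A$ is Lie formal if and only if it is a matrix algebra over a polynomial ring.
\item In all cases, if $A$ is cup formal or $A[t]$ is Lie formal, then $A$ is an Azumaya algebra.
\end{enumerate}
\end{customthm}

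Thus, up to Morita equivalence, Kontsevich's theorem characterizes polynomial rings among positively graded Calabi--Yau orders. It fails for every positively graded noncommutative crepant resolution of a Gorenstein singularity, including the skew group algebras of nontrivial finite subgroups of $SL(V)$. It fails as well for the noncommutative three dimensional Sklyanin algebras that are finite over their centers.

The even exterior algebras are not symmetric, but their Nakayama automorphism has order two, and our method still applies to such algebras. It shows that Wong's positive examples are exceptional. Let $q_{ij}$ be scalars with $q_{ij}q_{ji}=1$ and $q_{ii}=-1$, and set
\[ \Lambda_q=\C\langle x_1,\dots,x_n\rangle/(x_ix_j-q_{ij}x_jx_i). \]
The Nakayama automorphism of $\Lambda_q$ squares to the identity exactly when $\prod_j q_{ij}=\pm 1$ for all $i$.

\begin{customthm}{C}
Suppose that the $q_{ij}$ are roots of unity and that $\prod_j q_{ij}=\pm1$ for all $i$. Then $\Lambda_q$ is Lie formal if and only if it is a tensor product of exterior algebras on even dimensional vector spaces.
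\end{customthm}

The three theorems have a common proof. In \S\ref{local section} we show that the Hochschild cochains of these algebras satisfy Gorenstein duality: their local cohomology $N$ is an injective module over $H=HH^*(A)$. This is modeled on the duality for group cohomology due to Benson and Carlson \cite{BC} and Greenlees \cite{Gre}; see also \cite{DGI}. Linckelmann \cite{LinTate} suggested an analog for the Hochschild cohomology of symmetric algebras, and a closely related duality for singularity categories is proved in \cite{BIKP}. In \S\ref{structure section} we deduce that an embedded prime of $H$ obstructs cup formality. This step is a local counterpart of the argument of \cite{NS}.

The bracket requires a new idea, since an $L_\infty$ morphism need not respect products or localizations. In \S\ref{formality section} we recover enough of the local cohomology from the Lie structure alone. Let $E$ be the Euler class of a grading, and let $u_1,\dots,u_r$ be even classes of the same weight. The classes $Eu_i$ commute, and in nonresonant weights $[Eu_i,\cdot\,]$ is invertible wherever $u_i$ is. Twisting by these classes therefore kills everything away from the zero locus of the $u_i$, whatever the higher Taylor components of a formality morphism may be. Formality then forces certain brackets in $N$ to vanish, whereas duality forces them to be nonzero. For the dual numbers, the classes $Eu^m$ with $m\gg0$ are the ones in Wong's Massey product \cite[Theorem 6.3]{Wong}.

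We do not know whether the grading can be omitted from the first parts of Theorems A and B. Our method also does not treat Nakayama automorphisms of order greater than two.

\section{Preliminaries} \label{prelim}

All algebras $A$ are unital $\C$-algebras in cohomological degree $0$ for which $A^e=A\otimes A^{\text{op}}$ is noetherian. We write $(n)$ for the cohomological shift, $|x|$ for cohomological degree, and $M^\vee$ for the degreewise linear dual.

\subsection{Hochschild complexes}

We abbreviate $C=C^*(A)$ and $H=HH^*(A)$. A grading of $A$ by $\Z^n$ is called a weight grading, and it contributes no signs. When one is given, we replace $C$ by the span of the weight-homogeneous cochains. This subcomplex is closed under the cup product and the brace operations. It is quasi-isomorphic to $C$ because $A$ has a resolution by finitely generated graded projective bimodules.

Ideals, modules, localizations and injectivity over $H$ are understood in the category of cohomologically graded modules. Suppose that $H$ is finitely generated. An \emph{embedded prime} is an associated prime of $H$ that is not minimal. In the presence of weights, every associated prime is the annihilator of a bihomogeneous element. For a maximal ideal $\fm$, the injective hull of $H/\fm$ is $I(\fm)=\varinjlim_k (H/\fm^k)^\vee$.

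If $A$ is $\Z$-graded, its Euler derivation defines a class $E\in H^1$ of weight $0$. It satisfies $E^2=0$ and $[E,x]=w(x)x$, where $w(x)$ is the weight of $x$. For $x\in H$ and $m$ in a Gerstenhaber module over $H$, the Leibniz rules read
\begin{align}
[Ex,m]&=E[x,m]+(-1)^{|x|}\,x[E,m], \label{leibniz1}\\
[x,Em]&=-w(x)\,xm-(-1)^{|x|}\,E[x,m]. \label{leibniz2}
\end{align}

\subsection{Formality and weights}

The next lemma comes from the formality criterion of Kaledin \cite{Kal} and Manetti \cite{Man}. We include the proof.

\begin{lem} \label{equivariant}
Let $A$ be Lie formal. Then every direct factor of $A$ is Lie formal. If $A$ is $\Z^n$-graded, there is a weight-preserving $L_\infty$ quasi-isomorphism $H(1)\to C(1)$ inducing the identity on cohomology.
\end{lem}

\begin{proof}
Choose a weight-preserving minimal model on $H(1)$, with codifferential $Q=Q_2+Q_3+\cdots$. Let $D_1$ be the coderivation induced by $x\mapsto(|x|-1)x$, so that $[D_1,Q_k]=(2-k)Q_k$. Formality gives an isomorphism from $Q_2$ to $Q$ whose linear part is the identity. Transporting $D_1$ along it yields a coderivation $D=D_1+D_2+\cdots$ of degree $0$ with $[D,Q]=0$.

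Conversely, suppose that such a $D$ exists and that $Q_j=0$ for $2<j<k$, where $k\geq3$. The part of $[D,Q]=0$ of arity $k$ says that $[D_{k-1},Q_2]=(k-2)Q_k$. Conjugating $Q$ and $D$ by $\exp(-D_{k-1}/(k-2))$ therefore removes $Q_k$. These conjugations converge arity by arity to an isomorphism between $Q$ and $Q_2$.

Since $Q$ preserves weights, $D$ may be replaced by its weight-preserving component. The resulting isomorphism then preserves weights. For a product of algebras, take the product of their minimal models, and keep the component of $D$ whose inputs and output lie in one factor.
\end{proof}

\section{Local Hochschild cohomology} \label{local section}

The algebra $C$ is a model for $\RHom_{A^e}(A,A)$. Hence the thick subcategory $\mathcal T\subset D(A^e)$ generated by $A$ is equivalent to the category of perfect right $C$-modules, and we identify the two. The ring $H$ acts centrally on $\mathcal T$ through the tensor product over $A$.

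Let $u=(u_1,\dots,u_r)$ be homogeneous elements of $H$ of even degree. Let $K\in\mathcal T$ be the Koszul object, obtained from $A$ by taking the cone of each $u_i$ in turn. Every $u_i$ acts nilpotently on $K$. An element of an $H$-module is \emph{torsion} if it is killed by a power of each $u_i$, and a $C$-module is torsion if its cohomology is. We write $\ft=\ft(u)\subset H$ for the ideal of torsion elements. The following description of local cohomology is standard; compare \cite{BIK}.

\begin{lem} \label{gamma}
There is a morphism $\pi:\Gamma_u\to C$ in $D(C)$, unique up to isomorphism, such that
\begin{enumerate}
\item $\Gamma_u$ is torsion, and
\item $\Hom^*(K,\pi)$ is bijective.
\end{enumerate}
Condition \emph{(2)} holds if the cone of $\pi$ has a finite filtration such that, on the cohomology of each subquotient, some $u_i$ acts invertibly.
\end{lem}

\begin{proof}
Fix $M\in D(C)$. The objects $X\in\mathcal T$ for which $\Hom^*(X,M)$ is torsion form a thick subcategory. So do those for which $u_i$ acts invertibly on $\Hom^*(X,M)$. Thus, if $u_i$ is invertible on $H^*(M)$, it is both invertible and nilpotent on $\Hom^*(K,M)$, which must vanish. This proves the last assertion.

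Next let $M$ be torsion. If $\Hom^*(\cdot,M)$ vanishes on the cone of $u_i$ acting on $X$, then $u_i$ is invertible on the torsion module $\Hom^*(X,M)$, so this module is zero. By induction, $\Hom^*(K,M)=0$ implies $M=0$.

Since $K$ is compact, there is a morphism $\Gamma_u\to C$ satisfying (2) whose source lies in the localizing subcategory generated by $K$. This source is torsion. If $F\to C$ also satisfies (1) and (2), then $\Gamma_u\to C$ factors through $F$. The cone of $\Gamma_u\to F$ is torsion and is killed by $\Hom^*(K,\cdot)$, so it is zero.
\end{proof}

Put $N=N(u)=H^*(\Gamma_u)$. The map $\pi:N\to H$ takes values in $\ft$. If $A$ has a weight grading and the $u_i$ are bihomogeneous, the lemma holds equally for weight-graded modules, so $N$ has a well-defined weight grading.

\begin{defn}
The algebra $A$ has \emph{Hochschild duality} if $H$ is finitely generated and every maximal ideal $\fm$ is minimal over some $(u)$ for which $N(u)_\fm$ is a shift of $I(\fm)$.
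\end{defn}

\begin{prop} \label{frobenius}
Let $A$ be a Frobenius algebra satisfying \emph{(Fg)} whose Nakayama automorphism squares to the identity. Let the $u_i$ have positive degree, with $H/(u)$ finite dimensional. Then $N(u)\cong H^\vee$, and so $A$ has Hochschild duality.

If $A$ is positively graded and the Frobenius form is supported on $A_s$, then the weights of $H$ are at most $s$, and the socle of $N(u)$ has weight $2s$.
\end{prop}

\begin{proof}
Consider the evaluation map
\[ F=\RHom_{A^e}(A,A^e)\otimes^L_{A^e}A\longrightarrow \RHom_{A^e}(A,A), \]
where $C$ acts through the first copy of $A$ on each side. Applying $\RHom_C(X,\cdot)$ for $X\in\mathcal T$ replaces that copy by $X$. The result is a quasi-isomorphism whenever $X$ is a perfect complex of bimodules.

The simple bimodules have the form $\Hom_\C(S,S')$ for simple modules $S$ and $S'$. By (Fg), $\Ext^*_{A^e}(K,M)$ is therefore a finite $H$-module for every simple bimodule $M$. It is killed by powers of the $u_i$, so it is finite dimensional. Hence $K$ is perfect. Since $A^e$ is self-injective, the cohomology of $F$ lies in nonpositive degrees, so $F$ is torsion. By Lemma \ref{gamma}, $F=\Gamma_u$.

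Let $\mathcal N=\Hom_{A^e}(\cdot,A^e)^\vee$ be the Nakayama functor of $A^e$, an exact autoequivalence. Then $N^\vee=\Ext^*_{A^e}(A,\mathcal NA)$, and $\xi\in H$ acts by composition with $\mathcal N(\xi)$. Now $\mathcal NA=A^\vee\otimes_AA^\vee$. If $\tau\in A^\vee$ is the Frobenius form, the hypothesis says that $1\mapsto\tau\otimes\tau$ is an isomorphism of bimodules $A\to\mathcal NA$. This isomorphism is a free generator of $N^\vee$ over $H$.

In the graded case the generator has weight $-2s$. Also, $A$ has weights between $0$ and $s$, so every cochain has weight at most $s$.
\end{proof}

Now let $A$ be a Calabi--Yau order with center $Z$. Thus $A$ is perfect over $A^e$ and $\RHom_{A^e}(A,A^e)\cong A(-d)$ for some $d$. Van den Bergh duality \cite{VdB} gives isomorphisms
\begin{equation} \label{vdb}
HH^p(A,M)\cong HH_{d-p}(A,M),
\end{equation}
natural in the complex of bimodules $M$. In particular, $H$ is a finite $Z$-module, and $HH_*(A)$ is free of rank one over $H$.

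If $A$ is positively graded, then $Z_0=\C$. The central elements of $\Ext^d_{A^e}(A,A^e)$ form a graded $Z$-module that is free of rank one, so they have a homogeneous generator. We may therefore assume that \eqref{vdb} raises weights by a fixed integer $a$. The normalized bar resolution relative to $A_0$ shows that $HH_p(A)$ has weights at least $p$. Applying this to the image of $1\in H^0$ gives $a\geq d$.

\begin{prop} \label{order}
A Calabi--Yau order has Hochschild duality. If it is positively graded and the $u_i\in Z$ are homogeneous and generate an ideal with radical $Z_{>0}$, then the weights of $H$ are at least $-a$, and the socle of $N(u)$ has weight $-2a$.
\end{prop}

\begin{proof}
The maximal ideals of $H$ are the ideals $\fm=\fn+H^{>0}$ with $\fn\subset Z$ maximal. Let the $u_i\in Z$ generate an ideal with radical $\fn$, and form the \v{C}ech complex of bimodules
\[ \check A=\Big(A\to\bigoplus_i A[u_i^{-1}]\to\bigoplus_{i<j}A[(u_iu_j)^{-1}]\to\cdots\Big). \]
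Since $A$ is perfect, $\RHom_{A^e}(A,\cdot)$ commutes with these localizations. Lemma \ref{gamma} then gives $\Gamma_u=\RHom_{A^e}(A,\check A)$.

As $A$ is finite over $Z$, we have $H^j(\check A)=\varinjlim_k\Ext^j_A(A/\fn^kA,A)$. For a finite dimensional module $M$, the Calabi--Yau property gives $\Ext_A^j(M,A)\cong\Ext_A^{d-j}(A,M)^\vee$, naturally in both arguments \cite[Lemma 4.1]{KelCY}. Hence $\check A\cong A^\dagger(-d)$ in $D(A^e)$, where $M^\dagger=\varinjlim_k(M/\fn^kM)^\vee$. The functor $\dagger$ is exact on finite $Z$-modules. Using a finitely generated projective bimodule resolution of $A$, we obtain isomorphisms
\[ N^{j+d}\cong\Ext^j_{A^e}(A,A^\dagger)\cong HH_j(A)^\dagger \]
compatible with the action of $H$. Therefore $N$ is a shift of $H^\dagger=I(\fm)$.

In the graded case, \eqref{vdb} shows that the weights of $H$ are at least $-a$. The isomorphism $N\cong HH_*(A)^\dagger$ also comes from \eqref{vdb}, and it raises weights by $a$. The generator of $HH_*(A)$ has weight $a$, so the socle of $HH_*(A)^\dagger$ has weight $-a$. Thus the socle of $N$ has weight $-2a$.
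\end{proof}

\begin{prop} \label{polynomial}
If $A$ has Hochschild duality, then so does $A[t]$.
\end{prop}

\begin{proof}
By the K\"unneth formula, $C^*(A[t])$ is quasi-isomorphic as an algebra to $C\otimes T$, where $T=\C[t]\otimes\bigwedge(\partial_t)$. The Koszul object of the sequence $(u,t-\lambda)$ is $K\otimes T/(t-\lambda)$. Lemma \ref{gamma} therefore gives
\[ N(u,t-\lambda)=N(u)\otimes \big(T[(t-\lambda)^{-1}]/T\big)(-1). \]
The second factor is a shift of the injective hull of $T/(t-\lambda,\partial_t)$. The tensor product of this hull with $I(\fm)$ is the injective hull at the maximal ideal $(\fm,t-\lambda,\partial_t)$. Every maximal ideal of $H\otimes T$ has this form.
\end{proof}

\section{Algebraic structure on local cohomology} \label{structure section}

\subsection{Gerstenhaber structure}

To put a bracket on $N$, we replace $C$ by a strict model. Let $G$ be a differential graded Gerstenhaber algebra, not necessarily unital, and let $u_1,\dots,u_r$ be even cocycles. For $I\subset\{1,\dots,r\}$, the localization $G_I=G[u_i^{-1}:i\in I]$ is again a differential graded Gerstenhaber algebra. The \v{C}ech complex is
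\[ \check G=\check G(u)=\bigoplus_I G_I\,\epsilon_I. \]
Here the $\epsilon_i$ are exterior variables of degree $1$, and the differential is that of $G$ plus multiplication by $\sum\epsilon_i$. It is a differential graded Gerstenhaber module over $G$, and setting $\epsilon_i=0$ defines a morphism $\check G\to G$. The next statement is derived from the formality of the little disks operad in the appendix.

\begin{prop} \label{strict}
There are a differential graded Gerstenhaber algebra $G$ and an $L_\infty$ quasi-isomorphism $C(1)\to G(1)$ inducing an isomorphism of Gerstenhaber algebras $H\cong H^*(G)$, with the following property. For any cocycles representing the $u_i$, the morphism $\check G\to G$ induces the map of $H$-modules $\pi:N(u)\to H$. If $A$ is weight graded, all of this respects weights.
\end{prop}

We fix such a $G$. Then $N$ is a Gerstenhaber module over $H$, and $\pi$ respects both operations.

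\begin{lem} \label{central}
Let $x\in\pi(N)$ and $n\in\ker\pi$. Then $xn=0$ and $[x,n]=0$.
\end{lem}

\begin{proof}
Consider the \v{C}ech complex $\check G(u,u)$ of the doubled sequence, with variables $\epsilon_i$ and $\epsilon_i'$. Let $p$ and $p'$ be the maps $\check G(u,u)\to\check G(u)$ that set $\epsilon=0$ and $\epsilon'=0$, respectively. Their kernels are filtered by \v{C}ech complexes of algebras $G_I$ with $I\neq\emptyset$, so both maps are quasi-isomorphisms. They have the common section $\epsilon_i\mapsto\epsilon_i+\epsilon'_i$, so they agree on cohomology.

The brackets $G_I\otimes G_J\to G_{I\cup J}$ assemble into a chain map $\check G\otimes\check G\to\check G(u,u)$. Composing it with $p$ and with $p'$ shows that $[\pi(m),n]=\pm[\pi(n),m]$ for all homogeneous $m,n\in N$. The same argument for the product gives $\pi(m)n=\pm\pi(n)m$. The lemma follows.
\end{proof}

Suppose that $A$ is $\Z$-graded and the $u_i$ are bihomogeneous. For $n\in N$ of weight $w(n)$, the element $[E,n]-w(n)n$ lies in $\ker\pi$. The lemma and \eqref{leibniz1} therefore give
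\begin{equation} \label{key}
[Ex,n]=E[x,n]+(-1)^{|x|}\,w(n)\,xn\qquad\text{for }x\in\pi(N).
\end{equation}
This identity will convert nonzero products into nonzero brackets.

\subsection{Duality at all primes}

Nonzero products are supplied by the following localization of Hochschild duality. For group cohomology, the analog of its first assertion is due to Benson and Greenlees \cite{BG}.

\begin{prop} \label{injective}
Suppose that $A$ has Hochschild duality, and let $\fp$ be a prime minimal over $(u)$. Then $N_\fp$ is an injective $H_\fp$-module. Moreover, if $n\in N$ is homogeneous and $\pi(n)\neq0$ in $H_\fp$, then $\ft\, n\neq0$ in $N_\fp$.
\end{prop}

\begin{proof}
Choose cocycles representing algebra generators of the even part of $H$. They make $G$ a module over a graded polynomial ring $P$. Its cohomology is finite over $P$, so $G$ is a perfect $P$-module. Let $D=H^*\RHom_P(G,P)$, an $H$-module.

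Let $\fq\subset P$ be the preimage of $\fp$. Lift the $u_i$ to $P$, and append generators of the kernel of $P\to H$. The appended elements vanish in $H$, so they do not change the cohomology of $\check G$. Now $\fq$ is minimal over the enlarged sequence. Since $P$ is Gorenstein, its \v{C}ech complex localized at $\fq$ is quasi-isomorphic to a shift of the injective hull $I(\fq)$ of $P/\fq$. Up to shift, we obtain an isomorphism of $H$-modules
\[ N_\fp\cong H^*\big(G\otimes_P^L I(\fq)\big)\cong\Hom_P(D,I(\fq)). \]
The right side is injective over $H_\fp$ if and only if $D_\fp$ is flat over $H_\fp$. Hochschild duality says that this holds at every maximal ideal. Hence $D$ is flat, and it holds at every prime.

Choose $k$ so that $\ft$ is the annihilator of $(u_1^k,\dots,u_r^k)$. Multiplication by these powers embeds $H/\ft$ in a sum of $r$ shifts of $H$. Suppose that $\ft\,n=0$ in $N_\fp$. By injectivity, the map $(H/\ft)_\fp\to N_\fp$ defined by $n$ extends over this embedding. Thus $n=\sum u_i^kn_i$ with $n_i\in N_\fp$. As $\pi(n_i)\in\ft_\fp$, we get $\pi(n)=0$ in $H_\fp$.
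\end{proof}

\begin{cor} \label{cup}
If $A$ has Hochschild duality and is cup formal, then $H$ has no embedded primes.
\end{cor}

\begin{proof}
Let $\fp$ be an associated prime, and let $(u)$ have radical $\fp$. By formality we may compute $\Gamma_u$ in $D(H)$, where Lemma \ref{gamma} identifies it with the \v{C}ech complex of $H$. Then $N$ is the direct sum of the ordinary local cohomology modules of $H$, one of which is $\ft$. So $\ft_\fp$ is injective, and it is a direct summand of the local ring $H_\fp$. It is nonzero because $\fp$ is associated. Hence $\ft_\fp=H_\fp$, and $\fp$ is minimal.
\end{proof}

\section{Formality theorems} \label{formality section}

\subsection{The obstruction}

We first show what Lie formality implies about $N$. This step does not use duality.

\begin{prop} \label{twist}
Let $A$ be $\Z$-graded and Lie formal, with $H$ finitely generated. Let $u_1,\dots,u_r$ be bihomogeneous even elements, all of the same weight.
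\begin{enumerate}
\item Every bihomogeneous $y\in\ft$ of nonzero weight lies in $\pi(N)$.
\item Let $x\in\pi(N)$ and $n\in N$ be bihomogeneous, with $w(n)\neq0$ and $w(x)+w(n)\neq0$. If $[x,\pi(n)]=0$, then $[x,n]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e$ be the common weight of the $u_i$, and put $X_i=[Eu_i,\cdot\,]$.

\emph{Step 1: choice of the $u_i$.} Replacing each $u_i$ by $u_i^m$ changes neither $\check G$ nor $\ft$, and it multiplies $e$ by $m$. Suppose that every $u_i^k$ kills $\ft$. For $y\in\ft$ and $h\in H$, expanding $[h,u_i^{k+1}y]=0$ gives $u_i^{k+1}[h,y]=0$. So $\ft$ is a Lie ideal. For $m>k$ and $y\in\ft$ it follows that
\[ [Eu_i^m,y]=mEu_i^{m-1}[u_i,y]+w(y)u_i^my=0. \]
Taking $m$ large, we may therefore assume that $X_i\ft=0$ for all $i$. We may also assume that the nonzero weights named in the statement do not lie in $e\Z$.

\emph{Step 2: the operators $X_i$.} Let $M$ be $H$ or one of the localizations $H^*(G_I)$, and let $m\in M$ have weight $w$. By \eqref{leibniz1}, $X_im=E[u_i,m]+wu_im$. If $Em=0$, then \eqref{leibniz2} gives $E[u_i,m]=-eu_im$. Hence
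\begin{equation} \label{triangular}
E\,X_im=w\,u_i\,Em,\qquad\text{and}\qquad X_im=(w-e)\,u_im\quad\text{if }Em=0.
\end{equation}
The second formula, with $m=Eu_j$, shows that $[Eu_i,Eu_j]=0$. So the $X_i$ commute.

The formulas also describe the action of $X_i$ on both ends of the exact sequence
\[ 0\to\ker E\to M\xrightarrow{\;E\;} EM\to0. \]
If $u_i$ is invertible on $M$ and $w\notin e\Z$, we conclude that $X_i$ maps the weight $w$ part of $M$ bijectively onto the weight $w+e$ part.

\emph{Step 3: twisting.} Let $R$ be the exterior algebra on odd variables $\eta_i$ of degree $1-|u_i|$ and weight $-e$. By Step 2, $\gamma=\sum\eta_iEu_i$ is a Maurer--Cartan element of $R\otimes H(1)$ of weight $0$. Lemma \ref{equivariant} and Proposition \ref{strict} provide a weight-preserving $L_\infty$ quasi-isomorphism $\phi:H(1)\to G(1)$ inducing the identity. Extend it $R$-linearly. Then the finite sum
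\[ \gamma'=\sum_{k\geq1}\frac1{k!}\,\phi_k(\gamma,\dots,\gamma) \]
is a Maurer--Cartan element of $R\otimes G(1)$ of weight $0$.

For a differential graded Lie module $L$ over $G(1)$, let $L^{\gamma'}$ denote $R\otimes L$ with differential $d+[\gamma',\cdot\,]$. Define $H^\gamma$ in the same way. Twisting $\phi$ by $\gamma$ gives a weight-preserving $L_\infty$ morphism $H^\gamma(1)\to G^{\gamma'}(1)$ that reduces to $\phi$ at $\eta=0$. By Step 1, every $y\in\ft$ is a cocycle in $H^\gamma$. Let $\hat y\in H^*(G^{\gamma'})$ be the image of its class. Then $\hat y$ reduces to $y$ at $\eta=0$, and
\begin{equation} \label{hat}
[\hat x,\hat y]=\widehat{[x,y]}\qquad\text{for }x,y\in\ft.
\end{equation}

\emph{Step 4: the localizations become acyclic.} Let $I\neq\emptyset$ and $w\notin e\Z$. Filter the weight $w$ part of $(G_I)^{\gamma'}$ by powers of the $\eta_j$. The filtration is finite. The first page of its spectral sequence is the weight $w$ part of
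\[ \Big(R\otimes H^*(G_I),\ \sum_j\eta_jX_j\Big). \]
This is a Koszul complex of commuting operators, and it involves $H^*(G_I)$ only in weights belonging to $w+e\Z$. For $i\in I$, the operator $X_i$ is invertible in these weights by Step 2. So the Koszul complex is acyclic.

The kernel of $\check G\to G$ is filtered by the $G_I$ with $I\neq\emptyset$. It follows that
\begin{equation} \label{comparison}
H^*(\check G^{\gamma'})\longrightarrow H^*(G^{\gamma'})
\end{equation}
is bijective in every weight outside $e\Z$.

\emph{Step 5: conclusion.} Let $y\in\ft$ have weight outside $e\Z$. Let $\tilde y$ be the preimage of $\hat y$ under \eqref{comparison}, and let $\sigma(y)\in N$ be its reduction at $\eta=0$. Then $\pi\sigma(y)=y$, which proves (1).

For (2), put $y=\pi(n)$. The class $[\hat x,\tilde y]$ has weight outside $e\Z$. By \eqref{hat}, its image under \eqref{comparison} is zero. So $[\hat x,\tilde y]=0$, and setting $\eta=0$ gives $[x,\sigma(y)]=0$. Since $n-\sigma(y)\in\ker\pi$, Lemma \ref{central} yields $[x,n]=0$.
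\end{proof}

Combining this with duality gives the general obstruction.

\begin{thm} \label{main}
Let $A$ be a $\Z$-graded algebra that has Hochschild duality and is Lie formal.
\begin{enumerate}
\item Every embedded prime of $H$ contains all elements of nonzero weight.
\item Let the $u_i$ be bihomogeneous of a common weight, and suppose that the radical of $(u)$ is maximal. Suppose that, for some $a>0$, the weights of $H$ are at least $-a$ and the socle of $N(u)$ has weight $-2a$. Then $\ft(u)$ is concentrated in weight $0$.
\end{enumerate}
\end{thm}

\begin{proof}
All elements below are bihomogeneous.

(1) Let $\fp$ be an embedded prime, and suppose that $v\notin\fp$ has nonzero weight. Odd elements are nilpotent, so $v$ is even. Let $g_1,\dots,g_r$ generate the even part of $\fp$. Choose $k_i\geq0$ so that the elements $u_i=g_i^{|w(v)|}v^{k_i}$ have the same weight. Then $\fp$ is minimal over $(u)$. We have $\ft\subset\fp$, since otherwise the $u_i$ would be nilpotent in $H_\fp$ and $\fp$ would be a minimal prime.

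Write $\fp$ as the annihilator of an element $y$, so that $y\in\ft$. After multiplying $y$ by a power of $v$, we may assume that $w(y)\neq0$. By Proposition \ref{twist}(1), $y=\pi(n)$ for some $n\in N$. By Proposition \ref{injective}, there is an $x\in\ft$ with $xn\neq0$ in $N_\fp$. After multiplying $x$ by a power of $v$, we may assume that $w(x)\notin\{0,w(y),-w(y)\}$. Then $x$ and $Ex$ lie in $\pi(N)$.

Since $E\in\fp$, we have $\pi(En)=Ey=0$, and Lemma \ref{central} gives $[x,En]=0$. By \eqref{leibniz2}, this means that $E[x,n]=-(-1)^{|x|}w(x)xn$. Substituting into \eqref{key}, we find
\[ [Ex,n]=(-1)^{|x|}\big(w(y)-w(x)\big)\,xn\neq0. \]
Applying $\pi$ shows that $[Ex,y]$ is a multiple of $xy$, which is zero because $x\in\fp$. This contradicts Proposition \ref{twist}(2) for the pair $Ex$, $n$.

(2) Suppose that $0\neq y\in\ft$ has nonzero weight, and write $y=\pi(n)$. By Proposition \ref{injective}, there is an $x\in\ft$ with $xn\neq0$. The submodule generated by $xn$ has finite length. Replacing $x$ by a multiple, we may therefore assume that $xn$ is a nonzero element of the socle. Then $w(x)+w(y)=-2a$, which forces $w(x)=w(y)=-a$. In particular, $x$ and $Ex$ lie in $\pi(N)$.

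The brackets $[x,y]$ and $[Ex,y]$ vanish, because $H$ is zero in weight $-2a$. Proposition \ref{twist}(2) gives $[x,n]=[Ex,n]=0$. Now \eqref{key} says that $a\,xn=0$, a contradiction.
\end{proof}

\begin{cor} \label{stable}
If $A$ has Hochschild duality and $A[t]$ is Lie formal, then $H$ has no embedded primes.
\end{cor}

\begin{proof}
Give $A$ weight $0$ and $t$ weight $1$. By Proposition \ref{polynomial}, Theorem \ref{main} applies to $A[t]$. An embedded prime $\fp$ of $H$ would give the embedded prime $(\fp,\partial_t)$ of $HH^*(A[t])=H\otimes\C[t]\otimes\bigwedge(\partial_t)$. This prime does not contain $t$.
\end{proof}

\subsection{Symmetric algebras}

For symmetric algebras, the Casimir element produces an embedded prime.

\begin{proof}[Proof of Theorem A]
Suppose first that $A$ is indecomposable, so that $H$ has a unique maximal ideal $\fm$. Let $\tau$ be a symmetrizing form, and let $\{a_i\}$ and $\{b_i\}$ be dual bases. Put $z=\sum a_ib_i\in H^0$. Then $\tau(z)=\dim A$, so $z\neq0$. Multiplication by $z$ factors through the bimodule map $A\to A\otimes A$ sending $1$ to $\sum a_i\otimes b_i$. Since $A\otimes A$ is a projective and injective bimodule, $zH^{>0}=0$. Hence $\fm$ is an associated prime.

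A self-injective algebra that is not semisimple has infinite global dimension. By (Fg), $H$ is then infinite dimensional, so $\fm$ is embedded. For general $A$, the same argument applies to any block that is not semisimple. Part (2) now follows from Proposition \ref{frobenius} and Corollaries \ref{cup} and \ref{stable}.

For (1), suppose that $A$ is positively graded and Lie formal. Its blocks are graded, so by Lemma \ref{equivariant} we may assume that $A$ is indecomposable. The central elements of $A^\vee$ form a graded module over the local ring $H^0$, free of rank one. We may thus choose $\tau$ homogeneous, supported on some $A_s$. Here $s>0$ because $A\neq A_0$, and $z$ has weight $s$.

The normalized bar resolution relative to $A_0$ shows that $H^p$ has weights at most $s-p$. So a bihomogeneous element of positive degree that is not nilpotent has negative weight. Taking suitable powers of the nonnilpotent generators of positive degree, we obtain elements $u_i$ of a common weight such that $(u)$ has radical $\fm$. Now reverse the sign of the grading. By Proposition \ref{frobenius}, Theorem \ref{main}(2) applies with $a=s$. But $z\in\ft(u)$ has nonzero weight, a contradiction.
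\end{proof}

For $A=\bigwedge V$ with $\dim V$ odd, the element $z$ spans the top exterior power. This is the extra summand in Wong's computation of $HH^*(\bigwedge V)$.

\subsection{Calabi--Yau orders}

For a Calabi--Yau order, $H^{>0}$ is the unique minimal prime of $H$. So $H$ has no embedded primes exactly when it is torsion-free over $Z$. Since $Z$ is normal, the reduced trace maps $A$ onto $Z$ and gives a decomposition
\begin{equation} \label{trace}
A/[A,A]=Z\oplus\Theta.
\end{equation}
The $Z$-module $\Theta$ is torsion because $A$ is generically central simple. By \eqref{vdb}, it embeds in $H^d$.

\begin{proof}[Proof of Theorem B]
We begin with (2). By Proposition \ref{order} and Corollaries \ref{cup} and \ref{stable}, we have $\Theta=0$. For a maximal ideal $\fn\subset Z$, the fiber $L=A/\fn A$ therefore satisfies $\dim L/[L,L]=1$. So $L$ has one simple module, and it is a matrix algebra over a local algebra $L'$ with $\dim L'/[L',L']=1$. The quotient of $L'$ by the square of its radical is commutative, so this radical is zero. Thus every fiber of $A$ is a matrix algebra. It follows that $A$ is separable over its center \cite[Theorem II.7.1]{DI}, that is, Azumaya.

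In (1), sufficiency is Kontsevich's theorem \cite{Kon} together with the Morita invariance of the Hochschild complex \cite{KelD}. For necessity, let $A$ be positively graded and Lie formal. If $d=0$, then $A$ is separable and prime, so it is a matrix algebra. Assume that $d\geq1$, so that $a\geq1$.

Let the $u_i$ be powers of homogeneous generators of $Z_{>0}$, chosen to have a common weight. By Theorem \ref{main}(1), the only possible embedded prime is $Z_{>0}+H^{>0}$. So the $Z$-torsion of $H$ is $\ft(u)$. By Proposition \ref{order} and Theorem \ref{main}(2), it has weight $0$. Hence $\Theta$ is concentrated in weight $a$.

The weight $0$ part of \eqref{trace} now shows that $A_0$ is simple. So $A$ is a matrix algebra over a graded algebra whose weight $0$ part is $\C$. By Morita invariance we may assume that $A_0=\C$. Applying \eqref{vdb} to the bimodule $\C$ gives an isomorphism
\[ (A_{>0}/A_{>0}^2)^\vee=\Ext^1_A(\C,\C)\cong\Tor^A_{d-1}(\C,\C) \]
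that raises weights by $a$. If $d=1$, then $A$ has one generator, and so $A=Z$.

If $d\geq2$, the right side has positive weights, so $A$ is generated in weights less than $a$. Let $L=A/Z_{>0}A$. By \eqref{trace}, the space $L_{>0}/L_{>0}^2$ is a quotient of $\Theta$, so it has weight $a$. It must therefore vanish. Thus $L=\C$, and $A=Z$ by the graded Nakayama lemma.

In both cases $A$ is a connected graded commutative algebra of finite global dimension, hence a polynomial ring.
\end{proof}

\subsection{Quantum exterior algebras}

Let $A=\Lambda_q$ be as in Theorem C. It is graded by $\Z^n$, with $x_i$ in weight $e_i$, and by total weight. Put
\[ b(\alpha,\beta)=\prod_{i,j}q_{ij}^{\alpha_i\beta_j},\qquad \mathbf 1=(1,\dots,1), \]
and let $\mathcal L=\{\beta\in\Z^n: b(\cdot,\beta)=1\}$.

We recall the computation of $H$; compare \cite{Opp}. The Koszul dual $A^!$ has generators $y_i$ of degree $1$ and weight $-e_i$, with relations $y_iy_j=-q_{ji}y_jy_i$. The algebra $H$ is the cohomology of $A\otimes A^!$ under the graded commutator with $\sum x_iy_i$ \cite{Neg}. Explicitly,
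\[ d(x^\alpha y^\beta)=\sum_i\big(1-b(e_i,\alpha-\beta)^{-1}\big)\,x_ix^\alpha\,y_iy^\beta. \]
In a weight $\mu\leq\mathbf 1$, this is a Koszul complex with one direction for each $i$ such that $\mu_i\leq0$. Call $\mu$ \emph{admissible} if $b(e_i,\mu)=1$ for all such $i$. The differential vanishes in admissible weights, and the complex is acyclic in the others.

Choose an even integer $\ell>0$ with $q_{ij}^\ell=1$ for all $i,j$. Both $H$ and $A^!$ are finite over the algebra generated by the central cocycles $u_i=y_i^\ell$, so (Fg) holds. The quotient of $H$ by its nilradical is a subring of the domain $A^!$. So $H$ has a unique minimal prime, and this prime contains no $u_i$.

\begin{proof}[Proof of Theorem C]
Suppose that $A$ is Lie formal. We claim that every admissible weight lies in $\mathcal L$. Otherwise, let $\mu$ be admissible with $b(e_i,\mu)\neq1$, and let $h\in H$ be a monomial of weight $\mu$. The weight $\mu-\ell e_i$ is not admissible, so $u_ih=0$. Every associated prime of $Hh$ is therefore embedded. We apply Proposition \ref{frobenius} and Theorem \ref{main} to the negative of the total weight. By part (1) of the theorem, these primes contain all the $u_j$, so $h\in\ft(u)$.

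If some $\mu_j\leq0$, then the weights $\mu-k\ell e_j$ are admissible, and $u_j^kh\neq0$ for all $k$. This is impossible, so $\mu=\mathbf 1$. But then $h$ has nonzero total weight, contrary to part (2) of the theorem. This proves the claim.

The weight $\mathbf 1$ is admissible, so $\mathbf 1\in\mathcal L$. Let $\beta\geq0$ satisfy $b(e_j,\beta)=1$ whenever $\beta_j>0$. Then $\mathbf 1-\beta$ is admissible, so $\beta\in\mathcal L$. Taking $\beta=2e_i$ shows that all the $q_{ki}$ are $\pm1$. If $q_{ij}=-1$, taking $\beta=e_i+e_j$ shows that $q_{ki}=q_{kj}$ for all $k$. The condition $q_{ij}=-1$ is thus an equivalence relation on the generators, and generators in different classes commute. Since $\mathbf 1\in\mathcal L$, each class has even size. So $A$ has the stated form.

Conversely, let $A=\bigotimes_k\bigwedge V_k$ with each $\dim V_k$ even, and put $V=\bigoplus_k V_k$. For $\alpha\in\Z^n$, let $|\alpha|_k$ be the sum of the coordinates belonging to $V_k$. Then $\mathcal L$ consists of the weights for which every $|\alpha|_k$ is even. An admissible weight lies in $\mathcal L$: either some coordinate in the $k$th class is nonpositive, which forces the sum to be even, or all of them equal $1$. So the Lie subalgebra $C^*(A)_{\mathcal L}$ of cochains with weights in $\mathcal L$ is quasi-isomorphic to $C^*(A)$.

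The algebra $A$ is obtained from $\bigwedge V$ by twisting the product with the bicharacter
\[ c(\alpha,\beta)=(-1)^{\sum_{k>l}|\alpha|_k|\beta|_l}. \]
As in \cite[\S5]{Wong}, we compare the two Hochschild complexes by a change of signs. For a cochain $f$ on $\bigwedge V$, put
\[ f^c(a_1,\dots,a_p)=\prod_{i<j}c\big(w(a_i),w(a_j)\big)\,f(a_1,\dots,a_p). \]
The bicharacter is trivial when either argument lies in $\mathcal L$. On cochains with weights in $\mathcal L$, the map $f\mapsto f^c$ therefore commutes with all insertions. It also carries the product of $\bigwedge V$ to that of $A$. So it is an isomorphism of differential graded Lie algebras $C^*(\bigwedge V)_{\mathcal L}(1)\to C^*(A)_{\mathcal L}(1)$.

Since $\dim V$ is even, $\bigwedge V$ is Lie formal \cite[Theorem C]{Wong}. By Lemma \ref{equivariant}, the formality morphism can be chosen to preserve $\Z^n$-weights, and then it restricts to the weights in $\mathcal L$. Hence $A$ is Lie formal.
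\end{proof}

\appendix

\section{A strict model for Hochschild cochains}

We prove Proposition \ref{strict}. The existence of a strict model is the starting point of Tamarkin's approach to formality. The commutative product of such a model need not be equivalent to the cup product as an $A_\infty$ structure, so we must check that the two give the same local cohomology.

Let $Br$ be the differential graded operad generated by the cup product and the brace operations, without nullary operations. It acts on $C$, and it receives maps from the associative operad and the shifted Lie operad. It is quasi-isomorphic to the chain operad of little disks \cite{MS}, which is formal \cite{Tam}. Its cohomology is the Gerstenhaber operad $Ger$. There are therefore a cofibrant operad $\mathcal O$ and quasi-isomorphisms
\[ Br\longleftarrow\mathcal O\longrightarrow Ger \]
that agree on cohomology, the first of them surjective.

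Choose a cofibrant replacement $Q\to C$ of $\mathcal O$-algebras, with weight-homogeneous generators if $A$ is graded. Let $G$ be the $Ger$-algebra induced from $Q$. In characteristic zero, $Q\to G$ is a quasi-isomorphism of $\mathcal O$-algebras \cite[Theorem 4.7.4]{Hin}. In particular, $H\cong H^*(G)$ as Gerstenhaber algebras.

The $A_\infty$ operad and the shifted $L_\infty$ operad are cofibrant, so their maps to $Br$ lift to $\mathcal O$. Every $\mathcal O$-algebra thus has functorial $A_\infty$ and $L_\infty$ structures, and on $C$ these are the usual ones. The $L_\infty$ operation of arity $k$ has degree $3-2k$, whereas $Ger(k)$ lies in degrees at least $1-k$. So for $k\geq3$ this operation vanishes on every $Ger$-algebra. The zigzag $C\leftarrow Q\to G$ therefore gives an $L_\infty$ quasi-isomorphism between the differential graded Lie algebras $C(1)$ and $G(1)$.

Each localization $G_I$ is a $Ger$-algebra. It is hence an $A_\infty$ algebra whose binary operation is the commutative product; the higher operations may be nonzero. The maps $Q\to G_I\to G_J$ for $I\subset J$ are strict morphisms of $A_\infty$ algebras. So $\check G\to G$ is a morphism of cohomologically unital $A_\infty$ modules over $Q$. The derived category of such modules is equivalent to $D(C)$, compatibly with the action of $H$ on cohomology \cite{LH}. Under this equivalence $G$ corresponds to $C$.

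The cohomology of $\check G$ is torsion, because $\check G$ becomes acyclic when any $u_i$ is inverted. The cone of $\check G\to G$ is filtered by shifts of the $G_I$ with $I\neq\emptyset$, and $u_i$ is invertible on $H^*(G_I)$ for $i\in I$. By Lemma \ref{gamma}, the morphism $\check G\to G$ corresponds to $\pi:\Gamma_u\to C$. This completes the proof. \qed

\end{document}
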